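\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Znn}{\mathbb{Z}_{\geq 0}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\codim}{codim}

\title{Improved Lower-Order Terms in the\\ Finite Field Kakeya Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Chao proved that a Kakeya set in $\Fq^n$ has at least $(2-1/q)^{-(n-1)}q^n$ points. We improve this bound for every $q$ and every $n\geq 2$, and we raise its $q^{n-1}$ term. In dimension three the bound becomes $\frac14q^3+\frac5{12}q^2$ in place of $\frac14q^3+\frac14q^2+O(q)$.
\end{abstract}

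\section{Introduction}

\paragraph{Kakeya sets in finite fields.}
Fix a prime power $q$ and an integer $n\geq 2$. A set $K\subseteq\Fq^n$ is \emph{Kakeya} when each direction is the direction of some line lying in $K$. Dvir \cite{dvir} showed that such a set has at least $q^n/n!$ points. Saraf and Sudan \cite{ss} replaced $n!$ by an exponential, and recorded examples with $2^{-n+1}q^n+O_n(q^{n-1})$ points. Dvir, Kopparty, Saraf and Sudan \cite{dkss} reached $(2-1/q)^{-n}q^n$, and Lund, Saraf and Wolf \cite{lsw} did better in dimension three. The leading term was settled by Bukh and Chao \cite{bc}, who proved that
\begin{equation}\label{eq:bc}
  \abs{K}\geq (2-1/q)^{-(n-1)}q^n .
\end{equation}
To our knowledge \eqref{eq:bc} has remained the best general lower bound; it is listed as such in \cite{tao}. Stronger bounds are known in special cases. The planar problem is solved \cite{bm}, and for large $n$ one does better by counting pairs of points when $q=2$, and by the method of Katz and Tao \cite{kt} when $q=3$.

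Bukh and Chao asked about the next term. We say that a quantity of the form
\[
  2^{-n+1}q^n\bigl(1+\beta/q+O_n(q^{-2})\bigr)
\]
has \emph{second coefficient} $\beta$. For \eqref{eq:bc} the second coefficient is $(n-1)/2$. That bound holds already for \emph{almost Kakeya} sets, which are only required to contain lines in the directions $(b_1,\dots,b_{n-1},1)$. For odd $q$, the smallest known almost Kakeya sets have $\beta=n-1$, and the smallest known Kakeya sets have $\beta=n+1-2^{2-n}$; see \cite[Section 4]{bc}.

\paragraph{Our results.}
The first result applies uniformly to all fields and dimensions.

\begin{theorem}\label{thm:main}
Every Kakeya set $K\subseteq\Fq^n$ satisfies
\[
  \abs{K}\geq \Bigl(2-\frac1q+\frac1{(n-1)q}\Bigr)^{-(n-1)}\bigl(q^n+q^{n-1}\bigr).
\]
\end{theorem}

The ratio of this bound to \eqref{eq:bc} is
\[
  \Bigl(1+\frac1q\Bigr)\Bigl(1+\frac{1}{(n-1)(2q-1)}\Bigr)^{-(n-1)}
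  >\Bigl(1+\frac1q\Bigr)\Bigl(1-\frac1{2q-1}\Bigr)=1+\frac{q-2}{2q^2-q}\geq 1 .
\]
Its second coefficient is $n/2$. For $n=2$ it equals $q(q+1)/2$, which is the true minimum for even $q$.

When $n\geq3$ is fixed and $q$ is large we gain more, and we gain for almost Kakeya sets too. Put
\[
  \gamma_3=\frac43,\qquad
  \gamma_n=\frac{1}{2^n-2-(2^{n-1}-1)^{n/(n-1)}}\quad\text{for }n\geq4 .
\]

\begin{theorem}\label{thm:second}
Let $n\geq 3$. Then $\gamma_n>(n-1)/2$, and a set $K\subseteq\Fq^n$ satisfies
\begin{align*}
  \abs{K}&\geq 2^{-n+1}\bigl(q^n+q^{n-1}\bigr)\Bigl(1+\frac{(n-2)\gamma_n}{(n-1)q}\Bigr)&&\text{if it is Kakeya},\\
  \abs{K}&\geq 2^{-n+1}q^n\Bigl(1+\frac{\gamma_n}{q}\Bigr)&&\text{if it is almost Kakeya}.
\end{align*}
For $n=3$ these bounds are $\frac14q^3+\frac5{12}q^2+\frac16q$ and $\frac14q^3+\frac13q^2$.
\end{theorem}

So the second coefficient of \eqref{eq:bc} is not optimal in any dimension $n\geq3$, for either kind of set. Our bounds narrow the gap that Bukh and Chao asked about, but they do not close it.

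\paragraph{Paper organization.}
Section~\ref{sec:three} gives a short proof of a weaker improvement in dimension three, which shows how the additional directions are used. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Section~\ref{sec:proof}. In Section~\ref{sec:gap} we improve the construction for even $q$ and identify what stands in the way of a sharp bound in dimension three.

\section{Simple argument in dimension 3}\label{sec:three}

\begin{theorem}\label{thm:three}
Every Kakeya set $K\subseteq\Fq^3$ satisfies $\abs{K}\geq\frac18q(q+1)(2q+1)$.
\end{theorem}

We enlarge the space of polynomials from \cite[Section 2]{bc}. Write $\abs{\alpha}$ for the sum of the entries of $\alpha$. Let $V$ be spanned by the monomials $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}$ such that
\[
  \abs{\alpha}<2q,\qquad \alpha_1<q,\qquad\text{and}\qquad (\alpha_2<q\ \text{ or }\ \alpha_3=0).
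\]

\begin{lemma}\label{lem:three}
If $P\in V$ and $\nabla P$ both vanish on a Kakeya set $K\subseteq\Fq^3$, then $P=0$.
\end{lemma}

The lemma gives $4\abs{K}\geq\dim V$, since each point of $K$ accounts for four linear conditions. There are $q^3+q^2$ monomials in $V$ with $\alpha_2<q$, and $q(q+1)/2$ others. This yields Theorem~\ref{thm:three}.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Suppose that $P\neq0$, and let $F$ be its homogeneous component of top degree. If the line $\{a+bt\}$ lies in $K$, then $P(a+bt)$ has $q$ double roots and degree below $2q$, so it is zero. Its coefficient of $t^{\deg P}$ is $F(b)$. Hence $F(b)=0$ for all $b\neq0$.

The polynomial $F(x_1,1,0)$ has degree below $q$ and vanishes on $\Fq$, so it is zero. As $F$ is homogeneous, it therefore has no monomial with $\alpha_3=0$. All monomials of $F$ thus have $\alpha_1,\alpha_2<q$. A nonzero polynomial with individual degrees below $q$ cannot vanish on all of $\Fq^2$, so $F(x_1,x_2,1)$ is zero. Then $F=0$, a contradiction.
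\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:second}}\label{sec:proof}

\paragraph{Stronger result.}
Both theorems follow from one inequality for the numbers of lines through the points of $K$. Write $d=n-1$. We treat two cases together.
\begin{itemize}
\item In the almost Kakeya case, set $\eps=0$. Form a set $L$ by choosing one line of $K$ in each direction $(b_1,\dots,b_d,1)$.
\item In the Kakeya case, set $\eps=1$. Put into $L$ also one line of $K$ in each direction $(b_1,\dots,b_{d-1},1,0)$.
\end{itemize}
Let $L_p$ be the set of lines of $L$ through $p$, and let $m_p=\abs{L_p}$. Then
\[
  \abs{L}=q^d+\eps q^{d-1},\qquad \sum_{p\in K}m_p=q\abs{L}.
\]
Define
\[
  \theta=2-\frac1q+\frac{\eps}{dq},\qquad c_\mu(m)=\int_0^\mu\min(x^d,m)\,dx,
\]
with a single exception: when $n=3$ we give $c_2(3)$ the smaller value $5/2$.

\begin{theorem}\label{thm:strong}
For every rational $\mu\geq1+1/q$,
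\[
  \sum_{p\in K}c_\mu(m_p)\geq q\abs{L}\Bigl(\mu-\frac dn\,\theta\Bigr).
\]
\end{theorem}

\paragraph{Proof outline.}
We use the method of multiplicities \cite{dkss}. Two of our ingredients come from \cite{bc}: the exponent of $x_n$ is treated differently from the others, and the conditions at a point depend on the lines through it. The latter idea goes back to the work of Zhang \cite{zhang} and of Yu and Zhao \cite{yz} on joints.

There are two changes. First, we admit further monomials, and we use the lines with $b_n=0$ to extend the vanishing lemma to them. This gives Theorem~\ref{thm:main}. Second, we impose the conditions in such a way that a point on fewer than $2^d$ lines costs strictly less than the others. We then exploit the fact that $m_p$ is an integer, much as the classical planar argument uses $(m_p-1)(m_p-2)\geq0$. This gives Theorem~\ref{thm:second}.

\paragraph{Vanishing at points and along lines.}
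Let $R=\Fq[x_1,\dots,x_n]$, and let $\m_p$ be the ideal of a point $p$. A polynomial \emph{vanishes to order $r$} at $p$ if it lies in $\m_p^r$. This agrees with the usual definition by Hasse derivatives. The exact order of vanishing of a product is the sum of the orders of its factors. Restricting a polynomial to an affine subspace through $p$ cannot lower its order at $p$. We need the following consequence of the Schwartz--Zippel lemma with multiplicities, which is vacuous for $k=0$.

\begin{lemma}[{\cite[Section 2]{dkss}}]\label{lem:sz}
Let $r\geq1$. A nonzero polynomial in $\Fq[x_1,\dots,x_k]$ that vanishes to order $r$ at all points of $\Fq^k$ has degree at least $qr$.
\end{lemma}

For each line $\ell$, fix affine coordinates $(y_1,\dots,y_d,t)$ on $\Fq^n$ in which $\ell$ is the $t$-axis, and let $I_\ell=(y_1,\dots,y_d)$. Each $P\in R$ has a unique expansion
\begin{equation}\label{eq:expand}
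  P=\sum_{i\in\Znn^d}P_{\ell,i}(t)\,y^i,\qquad \deg P_{\ell,i}\leq\deg P-\abs{i}.
\end{equation}
We have $P\in I_\ell^r$ exactly when $P_{\ell,i}=0$ for all $\abs{i}<r$. If $p$ is the point $t=t_0$ of $\ell$ and $P\in\m_p^s$, then $(t-t_0)^{s-\abs{i}}$ divides $P_{\ell,i}$ whenever $\abs{i}\leq s$.

\paragraph{Proof of Theorem \ref{thm:strong}.}
Let $r$ be a positive integer for which $s=\mu r$ is an integer. We shall let $r\to\infty$, and implied constants may depend on $n$, $q$ and $\mu$. Define
\begin{align*}
  A_0&=\{\alpha\in\Znn^n:\ \abs{\alpha}<qs,\ \ \alpha_1+\dots+\alpha_d<qr\},\\
  A_1&=\{\alpha\in\Znn^n:\ \abs{\alpha}<qs,\ \ \alpha_1+\dots+\alpha_d\geq qr,\ \ \alpha_1+\dots+\alpha_{d-1}<q(r-\alpha_n)\}.
\end{align*}
Let $V$ be spanned by the monomials $x^\alpha$ with $\alpha\in A_0$ if $\eps=0$, and with $\alpha\in A_0\cup A_1$ if $\eps=1$.

\begin{lemma}\label{lem:zero}
If $P\in V$ lies in $I_\ell^r$ for every $\ell\in L$, then $P=0$.
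\end{lemma}

\begin{proof}
Suppose that $P\neq0$, and let $F$ be its homogeneous component of top degree. Let $\ell\in L$ have direction $b$. We obtain $F$ from \eqref{eq:expand} by keeping the monomials in $y,t$ of top degree and replacing $y_1,\dots,y_d,t$ by their linear parts. Each of these monomials has at least $r$ factors $y_k$, and the linear part of $y_k$ vanishes at $b$. Hence $F$ vanishes to order $r$ at the point $b$.

Write $F=x_n^uQ$, where $Q$ is not divisible by $x_n$. The nonzero polynomial $Q(x_1,\dots,x_d,1)$ is the restriction of $F$ to $x_n=1$, so it vanishes to order $r$ on all of $\Fq^d$. By Lemma~\ref{lem:sz}, $\deg Q\geq qr$.

Now consider the nonzero form $x_n^uQ(x_1,\dots,x_d,0)$. Each of its monomials occurs in $P$, and has
\[
  \alpha_n=u,\qquad \alpha_1+\dots+\alpha_d=\deg Q\geq qr .
\]
So none of its exponents lies in $A_0$. If $\eps=0$, this is already a contradiction.

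If $\eps=1$, all these exponents lie in $A_1$. It follows that $u<r$, and that the nonzero polynomial
\[
  G(x_1,\dots,x_{d-1})=Q(x_1,\dots,x_{d-1},1,0)
\]
has degree less than $q(r-u)$. At a point $b=(b_1,\dots,b_{d-1},1,0)$ the factor $x_n^u$ has order exactly $u$, while $F$ has order at least $r$. So $Q$ vanishes there to order $r-u$. Therefore $G$ vanishes to order $r-u$ on all of $\Fq^{d-1}$, which contradicts Lemma~\ref{lem:sz}.
\end{proof}

The condition that we impose at a point $p\in K$ is membership in the ideal
\[
  W_p=\m_p^s+J_p,\qquad\text{where}\quad J_p=\bigcap_{\ell\in L_p}I_\ell^r .
\]
(If $L_p$ is empty, then $J_p=R$.) These conditions do not quite force a polynomial into $I_\ell^r$. The next lemma counts the conditions that are missing.

\begin{lemma}\label{lem:count}
With codimensions taken in $R$,
\[
  \dim V\leq\sum_{p\in K}\codim W_p+(q-1)\abs{L}\sum_{i\in\Znn^d,\ \abs{i}<r}\abs{i}.
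\]
\end{lemma}

\begin{proof}
Let $U=V\cap\bigcap_{p\in K}W_p$, so that $\dim U\geq\dim V-\sum_p\codim W_p$. Take $P\in U$, a line $\ell\in L$, and an index $i$ with $\abs{i}<r$. For every $p\in\ell$ we have $P\in\m_p^s+I_\ell^r$, and the elements of $I_\ell^r$ contribute nothing to $P_{\ell,i}$. Hence $(t-t_0)^{s-\abs{i}}$ divides $P_{\ell,i}$ for every $t_0\in\Fq$, and so
\[
  P_{\ell,i}=(t^q-t)^{s-\abs{i}}\,g_{\ell,i}(t).
\]
Since $\deg P_{\ell,i}<qs-\abs{i}$, the polynomial $g_{\ell,i}$ belongs to the space of polynomials of degree less than $(q-1)\abs{i}$. This space has dimension $(q-1)\abs{i}$. By Lemma~\ref{lem:zero}, the linear map $P\mapsto(g_{\ell,i})_{\ell,i}$ is injective on $U$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:codim}
Every $p\in K$ satisfies $\codim W_p\leq c_\mu(m_p)\,r^n/d!+O(r^{n-1})$.
\end{lemma}

\begin{proof}
Move $p$ to the origin. Then $J_p$ is a homogeneous ideal, and
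\[
  \codim W_p=\sum_{j<s}h(j),
\]
where $h(j)$ is the dimension of the degree-$j$ part of $R/J_p$. Counting all monomials of degree $j$ gives $h(j)\leq\binom{j+d}{d}$. For $\ell\in L_p$, take the coordinates $y,t$ to be linear forms. The degree-$j$ part of $R/I_\ell^r$ is then spanned by monomials $y^it^{j-\abs{i}}$ with $\abs{i}<r$. As $R/J_p$ embeds in the direct sum of the rings $R/I_\ell^r$, we get $h(j)\leq m_p\binom{r+d-1}{d}$. Thus
\[
  h(j)\leq\frac{r^d}{d!}\min\bigl((j/r)^d,\,m_p\bigr)+O(r^{d-1}),
\]
and summing over $j<s$ proves the lemma, apart from the exceptional case.

In that case $n=3$, $m_p=3$ and $s=2r$. We use the classical count of plane curves with three points of multiplicity $r$. We claim that for $3r/2\leq j<2r$, the degree-$j$ part of $J_p$ has dimension at least $\binom{2j-3r+2}{2}$.

Suppose first that the three lines lie in a plane $\lambda=0$. Then $J_p$ contains $\lambda^r$, and the multiples of $\lambda^r$ of degree $j$ form a space of dimension $\binom{j-r+2}{2}$. This suffices, because $j-r\geq2j-3r$.

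Otherwise we may take the lines to be the coordinate axes. A monomial $x^\alpha$ of degree $j$ then lies in $J_p$ exactly when $\alpha_k\leq j-r$ for $k=1,2,3$. Every $\beta\in\Znn^3$ with $\abs{\beta}=2j-3r$ gives such a monomial through $\alpha_k=j-r-\beta_k$; these exponents are nonnegative since $2j-3r\leq j-r$. This proves the claim.

Consequently
\[
  \codim W_p\leq\frac{r^3}{2}\Bigl(\int_0^2x^2\,dx-\int_{3/2}^2(2x-3)^2\,dx\Bigr)+O(r^2)
  =\frac52\cdot\frac{r^3}{2}+O(r^2).\qedhere
\]
\end{proof}

It remains to compute $\dim V$. Each of $A_0$ and $A_1$ is the set of lattice points in the $r$-fold dilate of a fixed polytope, so it is enough to find two volumes.

For $A_0$, the first $d$ coordinates range over a simplex of volume $q^d/d!$, on which their sum has mean $dq/n$. Hence
\[
  \abs{A_0}=\frac{r^n}{d!}\,q^d\Bigl(\mu q-\frac{dq}{n}\Bigr)+O(r^{n-1}).
\]
For $A_1$, fix the value $z\in[0,1]$ of the last coordinate. The first $d-1$ coordinates range over a simplex of volume $(q(1-z))^{d-1}/(d-1)!$. For each point of this simplex, the $d$th coordinate ranges over an interval of length $\mu q-q-z$, which is nonnegative because $\mu\geq1+1/q$. Integrating over $z$ gives
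\[
  \abs{A_1}=\frac{r^n}{d!}\,q^{d-1}\Bigl(\mu q-q-\frac1n\Bigr)+O(r^{n-1}).
\]
For either value of $\eps$, these formulas combine to
\[
  \dim V=\frac{r^n}{d!}\,\abs{L}\Bigl(\mu q-\frac{dq+\eps}{n}\Bigr)+O(r^{n-1}).
\]
We also have $\sum_{\abs{i}<r}\abs{i}=\frac dn\cdot\frac{r^n}{d!}+O(r^{n-1})$. Since $dq+\eps+d(q-1)=dq\theta$, Lemma~\ref{lem:count} becomes
\begin{equation}\label{eq:key}
  \sum_{p\in K}\codim W_p\geq\frac{r^n}{d!}\,q\abs{L}\Bigl(\mu-\frac dn\,\theta\Bigr)-O(r^{n-1}).
\end{equation}
Theorem~\ref{thm:strong} follows by applying Lemma~\ref{lem:codim} and letting $r\to\infty$.\qed

\paragraph{Proof of Theorem \ref{thm:main}.}
Take $\eps=1$ and $\mu=\theta$. This is allowed, as $q\theta>2q-1\geq q+1$. Since $c_\theta(m)\leq\theta^n/n$ for all $m$, Theorem~\ref{thm:strong} gives $\abs{K}\theta^n/n\geq q\abs{L}\theta/n$. That is, $\abs{K}\geq\theta^{-d}(q^n+q^{n-1})$.\qed

\medskip
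With $\eps=0$ the same choice of $\mu$ recovers \eqref{eq:bc}.

\paragraph{Proof of Theorem \ref{thm:second}.}
Take $\mu=2$, and set $\eta=2^n/n-c_2(2^d-1)$. We first check that every integer $m\geq0$ satisfies
\begin{equation}\label{eq:chord}
  c_2(m)\leq\frac{2^n}{n}+\eta\,(m-2^d).
\end{equation}
For $m\geq2^d$ this holds because $c_2(m)=2^n/n$ and $\eta>0$. If $n\geq4$, then $c_2$ is a concave function of a real variable, and \eqref{eq:chord} is an equality at $m=2^d-1$ and at $m=2^d$. So it holds for all $m\leq2^d-1$. If $n=3$, then $\eta=1/6$ and the right side is $2+m/6$. The values of $c_2$ at $m=0,1,2,3$ are $0$, $\frac43$, $4-\frac43\sqrt2$ and $\frac52$, and each of them obeys the bound.

Next we show that
\begin{equation}\label{eq:gamma}
  2-n\eta=d/\gamma_n>0 .
\end{equation}
For $n=3$ both sides equal $3/2$. For $n\geq4$, let $x_0=(2^d-1)^{1/d}$. Then
\[
  \eta=\int_{x_0}^2(x^d-x_0^d)\,dx=\frac{2^n}{n}-2x_0^d+\frac dn\,x_0^n,
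\]
whence $2-n\eta=d(2^n-2-x_0^n)=d/\gamma_n$. The integrand is at most $1$, and $x_0\geq2(1-2^{-d})$. So $n\eta\leq n2^{1-d}\leq1$, which proves \eqref{eq:gamma}. As $\eta>0$, it also follows that $\gamma_n>d/2$.

Now insert \eqref{eq:chord} into Theorem~\ref{thm:strong}, and use $\sum_pm_p=q\abs{L}$. After multiplying by $n$ we obtain
\[
  2^d(2-n\eta)\abs{K}\geq q\abs{L}\,(2n-d\theta-n\eta)=q\abs{L}\bigl(2-n\eta+d(2-\theta)\bigr).
\]
We have $2-\theta=(d-\eps)/(dq)$, so \eqref{eq:gamma} turns this into
\[
  \abs{K}\geq2^{-d}\,q\abs{L}\Bigl(1+\frac{(d-\eps)\gamma_n}{dq}\Bigr).
\]
The cases $\eps=1$ and $\eps=0$ are the two bounds of the theorem.\qed

\section{The remaining gap}\label{sec:gap}

For even $q$, the Kakeya sets in \cite{ss}, due to Kopparty, Saraf and Sudan, have second coefficient $2^{n-1}-1$. Shifting their coordinates independently of one another makes this coefficient linear in $n$, as it is for odd $q$. The random translation in the proof is taken from \cite{bc}.

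\begin{proposition}\label{prop:even}
Let $q\geq n-1$ be even. Then $\Fq^n$ contains an almost Kakeya set of size $(q+n-1)(q/2)^{n-1}$, and a Kakeya set of size at most $2^{-n+1}q^n\bigl(1+\frac{n+1-2^{3-n}}{q}+O_n(q^{-2})\bigr)$.
\end{proposition}

\begin{proof}
Choose distinct $z_1,\dots,z_d\in\Fq$, and let
\[
  K=\bigl\{\bigl(b_1^2+(t+z_1)b_1,\ \dots,\ b_d^2+(t+z_d)b_d,\ t\bigr):\ b\in\Fq^d,\ t\in\Fq\bigr\}.
\]
Each $b$ contributes a line in direction $(b,1)$. The map $x\mapsto x^2+(t+z_k)x$ is additive, with kernel $\{0,t+z_k\}$. So the slice of $K$ at height $t$ has $2(q/2)^d$ points if $t$ is one of the $z_k$, and $(q/2)^d$ points otherwise. In total $\abs{K}=(q+d)(q/2)^d$.

By \cite{ss}, there is a Kakeya set $K'\subseteq\Fq^d$ with $2^{1-d}q^d+O_n(q^{d-1})$ points. Adding any translate of $K'$ inside the hyperplane $x_n=z_1$ makes $K$ a Kakeya set. The set $K$ has density $2^{1-d}$ in this hyperplane, so a uniformly random translate adds $(1-2^{1-d})\abs{K'}$ points on average. This raises the second coefficient from $d$ to $d+2-2^{2-d}=n+1-2^{3-n}$.
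\end{proof}

The second coefficients now compare as follows; the lower bounds are rounded down.
\begin{center}
\begin{tabular}{c|c|cc|ccc}
 & & \multicolumn{2}{c|}{almost Kakeya} & \multicolumn{3}{c}{Kakeya}\\
$n$ & bound \eqref{eq:bc} & Theorem \ref{thm:second} & examples & Theorem \ref{thm:second} & examples, $q$ even & examples, $q$ odd\\ \hline
3 & 1   & 4/3  & 2 & 5/3  & 3    & 3.5\\
4 & 1.5 & 1.64 & 3 & 2.09 & 4.5  & 4.75\\
5 & 2   & 2.08 & 4 & 2.56 & 5.75 & 5.875
\end{tabular}
\end{center}

For almost Kakeya sets in dimension three, a single local configuration is responsible for the whole difference between $4/3$ and $2$.

\begin{proposition}\label{prop:triple}
Let $K\subseteq\Fq^3$ be almost Kakeya, and let $L$ be its set of $q^2$ chosen lines. Suppose that the lines of $L_p$ are coplanar whenever $m_p=3$. Then $\abs{K}\geq\frac14q^3+\frac12q^2$.
\end{proposition}

\begin{proof}
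Take $\mu=2$, and measure codimensions in units of $r^3/2$, ignoring errors of size $O(r^2)$. We claim that $\codim W_p\leq(4+m_p)/3$. For $m_p\notin\{2,3\}$ this follows from Lemma~\ref{lem:codim}.

If $m_p=3$, then $J_p$ contains the $r$th power of a linear form, so the codimension is at most $\frac83-\int_1^2(x-1)^2\,dx=\frac73$. If $m_p=2$, take the lines to be the $x_1$-axis and the $x_2$-axis. The monomials of degree below $2r$ outside $J_p$ are those with $\alpha_2+\alpha_3<r$ or $\alpha_1+\alpha_3<r$. Each of these two sets has size $\frac43$, and their intersection has size $\frac23$. The codimension is therefore $2$.

Inequality \eqref{eq:key} now gives $(4\abs{K}+q^3)/3\geq\frac23(q^3+q^2)$, as required.
\end{proof}

The almost Kakeya set of Proposition~\ref{prop:even} has $m_p\in\{2,4\}$ at each of its points, and it attains this bound. We expect that the coplanarity assumption can be dropped, and more generally that the true second coefficient for almost Kakeya sets is $n-1$. We have not been able to prove either statement.

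\end{document}
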